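# The Exact Sample–Memory Tradeoff in Binary Hypothesis Testing with Time-Varying Finite-Memory Decision Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well a $\mathsf{Bern}(p)$ source can be told from a $\mathsf{Bern}(q)$ source using $n$ samples and a machine with $S$ states, whose transition function may change from step to step. We determine the logarithm of the optimal Bayes error $P_e$ to first order whenever $S$ grows faster than $\log^* n$. For $S=o(n)$ the answer is $-\ln P_e\sim\sqrt{\kappa nS}$, where $\kappa=\kappa(p,q)$ is the maximum of an elementary function of two variables. For $S\sim\sigma n$ the error decays exponentially in $n$. Its exponent is the value of an explicit convex program, which joins the square-root law to the Chernoff information. The constant $\kappa$ also governs deterministic time-invariant machines that never revisit a state before deciding: with $N$ states, their best error is $\exp(-(1+o(1))\sqrt{\kappa N})$.

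## I. Introduction

Let $X_1,\ldots,X_n$ be i.i.d., with law $\mathsf{Bern}(p)$ under $\mathcal H_0$ and $\mathsf{Bern}(q)$ under $\mathcal H_1$, where $0<q<p<1$. The two hypotheses are equally likely. An *$(n,S)$ machine* consists of an initial state $M_0\in[S]$, transition functions $f_1,\ldots,f_n:[S]\times\{0,1\}\to[S]$, and a decision function $d:[S]\to\{\mathcal H_0,\mathcal H_1\}$. It evolves by
$$M_t=f_t(M_{t-1},X_t)$$
and outputs $d(M_n)$. Its error probabilities are
$$A=\Pr(d(M_n)=\mathcal H_1\mid\mathcal H_0),\qquad B=\Pr(d(M_n)=\mathcal H_0\mid\mathcal H_1),\qquad P_e=\tfrac12(A+B).$$
We are interested in $P_e^*(n,S)$, the minimum of $P_e$ over all $(n,S)$ machines. Randomization cannot lower this minimum, because a randomized machine is a mixture of deterministic ones. The same model describes a tandem of $n$ sensors with messages in $[S]$, and a read-once branching program of length $n$ and width $S$.

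Put
$$\psi(\lambda)=-\ln\left(p^{1-\lambda}q^{\lambda}+(1-p)^{1-\lambda}(1-q)^{\lambda}\right),\qquad C=\max_{0\le\lambda\le1}\psi(\lambda),\qquad \gamma=\frac{p(1-q)}{q(1-p)}.$$
When $S>n$ the machine can count the ones, and $-\ln P_e^*\sim nC$, where $C$ is the Chernoff information. This paper determines what happens with less memory.

### A. Related work

Cover [1] showed that a time-varying machine with four states can drive the error to zero, and Koplowitz [2] showed that three states suffice. For time-invariant randomized machines with unlimited samples, Hellman and Cover [3] found the optimal error $(1+\gamma^{(S-1)/2})^{-1}$. Berg, Ordentlich and Shayevitz [4] bounded the corresponding exponent for deterministic time-invariant machines. They also observed that counting the ones in a block gives an error exponentially small in $\sqrt S$. Their survey [5], which concentrates on time-invariant machines, points out that the full tradeoff between samples and memory is not known for any nontrivial inference problem.

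The finite-sample problem goes back to Flower and Hellman [6] and to Cover, Freedman and Hellman [7]. The latter showed that an optimal time-varying rule quantizes the likelihood ratio at each step. This describes the rule but does not evaluate its error. For $S=2$, Tay, Tsitsiklis and Win [8] proved that the error is subexponential in $n$, and that it is $\Omega(e^{-cn^\theta})$ for every $\theta>1/2$ when the Kullback–Leibler divergences are finite. Tarighati and Jaldén [9] designed tandems with larger $S$ numerically. For the biases $\frac12\pm\varepsilon$ and constant error, Braverman, Garg and Zamir [10] showed that the required width passes from logarithmic to polynomial at $\varepsilon=n^{-1/3}$. We know of no earlier evaluation of $\ln P_e^*(n,S)$ to first order in the range where a growing memory limits the performance.

The order $\sqrt{nS}$ has two combinatorial ancestors. One is the bound of Moore and Shannon [11] that the size of a relay network is at least its length times its width. The other is Wang's theorem [12] that worst-case approximate counting in width $S$ has additive error $n/2-\Theta(\sqrt{nS})$, which is proved with an area-like potential. Our converse also uses an area, built from the future error under one hypothesis and the present state distribution under the other. Our constructions use the repetition schemes of [11], Page's cumulative-sum statistic [13], and the standard technique of relaxing a variational problem by oscillating gradients [14].

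## II. Main Results

For $r\in[0,1]$ and $a\ge0$, let $\phi_r(a)=-\ln(1-r+re^{-a})$. Define
$$g_{p,q}(a,b)=b\,\phi_p(a)+a\,\phi_{1-q}(b)-ab,\qquad \kappa(p,q)=\sup_{a,b\ge0}g_{p,q}(a,b).\tag{1}$$
We write $g$ and $\kappa$ when the parameters are those of the source. As usual, $\log^*n$ is the number of times the logarithm must be applied to bring $n$ down to at most $1$.

**Theorem 1 (sublinear memory).** *For all $n$ and $S$,*
$$P_e^*(n,S)\ge\tfrac14\,e^{-\sqrt{\kappa nS}}.$$
*If $S/\log^*n\to\infty$ and $S/n\to0$, then*
$$-\ln P_e^*(n,S)=(1+o(1))\sqrt{\kappa nS}.$$

To treat linear memory, define for $\lambda\in[0,1]$ and $\rho>0$
$$V_0(\lambda,\rho)=\rho\max\left\{0,\;g\!\left(\frac{\lambda}{\rho},\frac{1-\lambda}{\rho}\right)\right\},\qquad V_0(\lambda,0)=0.$$
Let $V$ be the least concave majorant of $V_0$ on $[0,1]\times[0,\infty)$, and write $x^+=\max\{x,0\}$. A Lipschitz function $h$ and a measurable function $\rho\ge0$ on $[0,1]\times\mathbb R$ are called *$\sigma$-admissible* if $h(0,x)\le x^+$ and, almost everywhere,
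$$0\le\partial_xh\le1,\qquad \partial_th\le V(\partial_xh,\rho),\qquad \int\rho(t,x)\,dx\le\sigma.\tag{2}$$
Define
$$E(\sigma)=\sup\{h(1,0):(h,\rho)\text{ is }\sigma\text{-admissible}\}.$$
This is a convex program, since $V$ is concave. Informally, $h$ describes the pairs of error exponents available with $tn$ samples, and $\rho$ describes how the states are spread over these pairs.

**Theorem 2 (linear memory).** *For all $n$ and $S$,*
$$-\ln P_e^*(n,S)\le nE(S/n)+O(n^{2/3}),$$
*where the implied constant depends only on $p$ and $q$. If $S/n\to\sigma\in(0,\infty)$, then*
$$-\tfrac1n\ln P_e^*(n,S)\to E(\sigma).$$

The two theorems combine into one statement. Let $\lambda^*$ maximize $\psi$, and put
$$\sigma_0=\frac{C}{\max\{\lambda^*,1-\lambda^*\}\ln\gamma}.$$

**Corollary 1.** *We have $E(\sigma)\le\min\{C,\sqrt{\kappa\sigma}\}$. Moreover $E(\sigma)\sim\sqrt{\kappa\sigma}$ as $\sigma\to0$, and $E(\sigma)=C$ for $\sigma\ge\sigma_0$. For every sequence $S=S(n)$ with $S/\log^*n\to\infty$,*
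$$-\ln P_e^*(n,S)=(1+o(1))\,n\,E(S/n).$$

For example, take $p=\frac12+\varepsilon$ and $q=\frac12-\varepsilon$. A Taylor expansion gives $\kappa\sim\frac{512}{27}\varepsilon^3$ as $\varepsilon\to0$. The least ratio $S/n$ at which the Chernoff exponent is attained then lies between $C^2/\kappa\sim\frac{27}{128}\varepsilon$ and $\sigma_0\sim\frac12\varepsilon$.

The converse in Theorem 1 follows from an inequality of independent interest. Call a deterministic time-invariant machine *loop-free* if it has one absorbing state for each decision and the transition graph on its other states is acyclic.

**Theorem 3.** *Suppose a loop-free machine with $N$ non-absorbing states decides $\mathcal H_0$ with probability $p'$ under $\mathcal H_0$ and with probability $q'$ under $\mathcal H_1$. Then*
$$\kappa(p',q')\le N\,\kappa(p,q).$$

**Corollary 2.** *The least error of a loop-free machine with $N$ non-absorbing states is $\exp(-(1+o(1))\sqrt{\kappa N})$.*

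Thus the $\sqrt S$ behavior of the counting machine in [4] cannot be improved without loops, and $\sqrt\kappa$ is the best constant.

These results have three limitations. They concern Bernoulli observations. We have no closed form for $E$ between its two extremes. Finally, for general time-invariant machines they give only the converse bounds.

We record some elementary facts for later use. The function $\phi_r$ is concave and $0\le\phi_r(a)\le ra$. Both $\phi_p$ and $\phi_{1-q}$ are at most $L=\max\{-\ln(1-p),-\ln q\}$. Hence
$$g(a,b)\le L\min\{a,b\},\qquad\text{and}\qquad g(a,b)>0\ \Longrightarrow\ a+b\le K:=\frac Lq+\frac L{1-p}.\tag{3}$$
Since $g\sim(p-q)ab$ near the origin, $\kappa$ is positive and attained. It follows that $V_0\le\kappa\rho$ and that $V_0$ is continuous.

With $a=\lambda/\rho$ and $b=(1-\lambda)/\rho$,
$$\rho\,g(a,b)=-(1-\lambda)\ln(1-p+pe^{-a})-\lambda\ln(1-q+qe^{b}).$$
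By Hölder's inequality this is at most $\psi(\lambda)$, with equality when $a+b=\ln\gamma$. As $\psi$ is concave and nonnegative,
$$V_0(\lambda,\rho)\le V(\lambda,\rho)\le\psi(\lambda)=V_0(\lambda,\rho^*),\qquad \rho^*:=1/\ln\gamma.\tag{4}$$
In particular $E\le C$. Convex combinations of admissible pairs show that $E$ is concave, so it is continuous on $(0,\infty)$.

*Proof of Corollary 1.* Theorems 1 and 2 give $E(\sigma)\le\sqrt{\kappa\sigma}$. Suppose $E(\sigma_k)\le(1-\epsilon)\sqrt{\kappa\sigma_k}$ along some sequence $\sigma_k\to0$. Applying Theorem 2 with $S_k=\lfloor\sigma_kn_k\rfloor$ and $n_k$ large enough then contradicts Theorem 1. Next, take
$$h(t,x)=\max\big\{x^+,\ \min\{Ct+\lambda^*x,\ C+\min\{x,0\}\}\big\},$$
with $\rho=\rho^*$ where $\partial_th>0$ and $\rho=0$ elsewhere. For each $t$, the set where $\partial_th>0$ has length at most $C/\max\{\lambda^*,1-\lambda^*\}$. So this pair is $\sigma_0$-admissible by (4), and $h(1,0)=C$. The last claim follows by passing to subsequences on which $S/n$ converges in $[0,\infty]$. ∎

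## III. Achievability

We begin with two simple machines, which together suffice for sublinear memory. We then turn to linear memory, where many counters must be joined into one machine. Let $n_S(\Lambda)$ be the least number of samples with which an $S$-state machine achieves $A,B\le e^{-\Lambda}$.

### A. Repeating a test

**Lemma 1.** *Given an $(m,S)$ machine with errors $(A,B)$ and an integer $r\ge1$, there are $(rm,S+1)$ machines with errors at most $(rA,B^r)$ and at most $(A^r,rB)$, respectively. Consequently,*
$$n_{S+2}(\Lambda)\le r^2\,n_S(\Lambda/r+\ln r).\tag{5}$$

*Proof.* Run the machine on $r$ disjoint blocks, and decide $\mathcal H_0$ only if every run does. One additional state records that some run has decided $\mathcal H_1$. The second machine is symmetric.

For (5), start with errors at most $e^{-\Lambda/r}/r$. The first construction gives errors at most $(e^{-\Lambda/r},e^{-\Lambda}r^{-r})$. The second then makes both at most $e^{-\Lambda}$. ∎

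### B. Counting against a moving threshold

**Lemma 2.** *If $W\to\infty$, $\Lambda/W\to\infty$ and $(\ln\Lambda)/W\to0$, then*
$$n_{W+2}(\Lambda)\le(1+o(1))\frac{\Lambda^2}{\kappa W}.$$

*Proof.* Let $(a,b)$ attain $\kappa$. Put $u=\phi_p(a)/a$ and $v=\frac1b\ln(1-q+qe^b)$, so that $\kappa=ab(u-v)$. On a block of $m$ samples, run the counter
$$M_0=0,\qquad M_t=\big(M_{t-1}+X_t-\lfloor vt\rfloor+\lfloor v(t-1)\rfloor\big)^+.$$
Freeze it if it reaches $W$, and decide $\mathcal H_0$ exactly in that case. This uses $W+1$ states.

If the counter reaches $W$, then $\sum_{s<i\le t}(X_i-v)\ge W-1$ for some $s<t\le m$. Under $\mathcal H_1$ the variable $e^{b(X_i-v)}$ has mean one, so
$$B\le m^2e^{-b(W-1)}.$$
If the counter never reaches $W$, then $\sum_{i\le m}X_i\le W+vm$. Under $\mathcal H_0$ the variable $e^{-aX_i}$ has mean $e^{-au}$, so
$$A\le e^{aW-a(u-v)m}.$$
Now choose
$$m=\left\lceil\frac{\Lambda+\ln\Lambda+aW}{a(u-v)}\right\rceil,\qquad r=\left\lceil\frac{\Lambda}{b(W-1)-2\ln m}\right\rceil.$$
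Eventually $r\le\Lambda$, and then the first machine of Lemma 1 has both errors at most $e^{-\Lambda}$. It uses $rm=(1+o(1))\Lambda^2/(ab(u-v)W)$ samples. ∎

### Proof of Theorem 1 (achievability)

Fix $\epsilon>0$ and let $\Lambda_0=(1-\epsilon)\sqrt{\kappa nS}$. As long as $\Lambda_j>e^{\sqrt S}$, define
$$r_j=\lfloor\Lambda_j/\ln^3\Lambda_j\rfloor,\qquad \Lambda_{j+1}=\Lambda_j/r_j+\ln r_j.$$
For large $S$ we have $\ln^3\Lambda_j\le\Lambda_{j+1}\le2\ln^3\Lambda_j$ and $r_j\Lambda_{j+1}\le(1+1/S)\Lambda_j$. The recursion therefore stops after $k=O(\log^*n)=o(S)$ steps.

Either $k=0$ or $\Lambda_k\ge S^{3/2}$, so $\Lambda_k/S\to\infty$. Also $\ln\Lambda_k\le\sqrt S$. By (5) and Lemma 2,
$$n_S(\Lambda_0)\le\left(1+\frac1S\right)^{2k}\frac{\Lambda_0^2}{\Lambda_k^2}\;n_{S-2k}(\Lambda_k)\le(1+o(1))\frac{\Lambda_0^2}{\kappa S}.$$
This is at most $n$ for large $n$. ∎

### C. Following a curve of exponents

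We now build the machine backwards. *Layer $t$* is the set of states in use when $t$ samples remain. A state *guarantees* $(\alpha,\beta)$ if the machine started there has $A\le e^{-\alpha}$ and $B\le e^{-\beta}$. A layer guarantees a point if one of its states does.

We also describe points by the coordinates $(x,h)=(\alpha-\beta,\alpha)$. A state that guarantees $(x,h)$ also guarantees $(x',h')$ whenever $h'\le h-|x-x'|$. Layer $0$ has one state for each decision, and it guarantees the graph of $x^+$.

Suppose two states of layer $t$ guarantee $(\alpha,\beta)$ and $(\alpha+a,\beta-b)$, with $a,b\ge0$. A state of layer $t+1$ that moves to the first on input $0$ and to the second on input $1$ guarantees
$$\big(\alpha+\phi_p(a),\ \beta-b+\phi_{1-q}(b)\big).$$
In the $(x,h)$ plane, the two old points lie on a line of slope $a/(a+b)$. The new point lies horizontally between them, at height $g(a,b)/(a+b)$ above that line.

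Consider, then, a row of guaranteed points on a line of slope $\lambda$, with horizontal spacing $1/\rho$. One sample raises this row by $V_0(\lambda,\rho)$, using at most one state per point. If $V_0>0$, the row shrinks by at most $K$ at each end, by (3). If $V_0=0$, we ignore the sample and keep the row.

Let $\Omega=[0,1]\times[-K-1,K+1]$. Call a pair $(h,\rho)$ on $\Omega$ *regular* if:

- $h$ is $C^2$, with $0\le\partial_xh\le1$ and $h(0,x)\le x^+$;
- $\rho$ takes finitely many positive values, and the sections $\rho(t,\cdot)$ are step functions with a bounded number of steps;
- $\partial_th\le V_0(\partial_xh,\rho)$ everywhere.

**Lemma 3.** *If $(h,\rho)$ is regular and $\int\rho(t,x)\,dx\le\sigma$ for every $t$, then there are $(n,(\sigma+o(1))n)$ machines with $A,B\le e^{-nh(1,0)+o(n)}$.*

*Proof.* Let $H(t,x)=nh(t/n,x/n)$ and $I_t=\{x:|x|\le n+K(n-t)\}$. Divide the $n$ steps into $O(n^{3/4})$ phases of at most $n^{1/4}$ steps each. We show that if phase $k$ ends at layer $t$, then this layer guarantees the graph of $H(t,\cdot)-kc$ over $I_t$. Here $c$ is a constant independent of $n$ and $k$. The claim holds for $k=0$.

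Let the next phase lead from $t$ to $t'$. Cut $I_{t'}$ into intervals $J$ of length $\Theta(\sqrt n)$, and let $x_J$ be the center of $J$. Let $\lambda_J$ and $\rho_J$ be the values of $\partial_xh$ and $\rho$ at $(t/n,x_J/n)$. Enlarge $J$ by $K(t'-t)$ at each end; the result is contained in $I_t$.

The second derivatives of $H$ are $O(1/n)$. So on the enlarged interval, and throughout the phase, $H$ is within $O(1)$ of its tangent plane at $(t,x_J)$. Layer $t$ therefore guarantees a row of slope $\lambda_J$ and spacing $1/\rho_J$ that spans the enlarged interval and lies $O(1)$ below $H(t,\cdot)-kc$.

Raise this row $t'-t$ times. Since $V_0(\lambda_J,\rho_J)\ge\partial_tH(t,x_J)$, the final row is at most $O(1)$ below $H(t',\cdot)-kc$. It also has a point within horizontal distance $O(1)$ of every $x\in J$. This proves the induction step.

Each layer of the phase has at most
$$\sum_J\left(\rho_J\big(|J|+2Kn^{1/4}\big)+1\right)\le(\sigma+o(1))n$$
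states. Layer $n$ guarantees the point with $x=0$ and height $nh(1,0)-O(n^{3/4})$. We take the corresponding state as the initial state. ∎

### D. Passing from $V_0$ to $V$

**Lemma 4.** *Let $(h,\rho)$ be $\sigma$-admissible and let $\epsilon>0$. There is a regular pair $(\tilde h,\tilde\rho)$ with $\tilde h(1,0)\ge h(1,0)-\epsilon$ and $\int\tilde\rho(t,x)\,dx\le\sigma+\epsilon$ for every $t$.*

*Proof.* We modify the pair in three steps. Each step changes $h$ arbitrarily little on $\Omega$, and increases $\sup_t\int_{|x|\le K+1}\rho\,dx$ arbitrarily little. At the end we subtract a small constant from $h$ to restore the initial condition. Call a segment *horizontal* if $t$ is constant on it.

*Step 1: a piecewise affine pair.* Extend $h$ to be constant in $t$ outside $[0,1]$, with $\rho=0$ there. Mollify both functions. By the concavity of $V$, this preserves (2).

Next replace $(h,\rho)$ by $\big((1-\delta)h+\delta(x/2-t),\ \rho+\delta\big)$ for a small $\delta>0$. Since $V$ is concave and nonnegative, we now have
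$$\delta/2\le\partial_xh\le1-\delta/2,\qquad \partial_th\le V(\partial_xh,\rho)-\delta.$$
The function $V$ is continuous in the interior of its domain. Interpolate on a fine uniform triangulation of a neighborhood of $\Omega$, chosen to have no horizontal edge. We may thus assume that on each triangle $h$ is affine, $\rho$ is constant, $0<\partial_xh<1$ and $\partial_th<V(\partial_xh,\rho)$.

*Step 2: oscillation.* Fix a triangle $T$, and let $\xi=(\lambda,c)$ be the value of $(\partial_xh,\partial_th)$ on it. The least concave majorant of a function of two variables is a supremum of convex combinations of three of its values [15, Cor. 17.1.5]. Hence there are weights $\theta_1,\theta_2,\theta_3>0$ summing to one, vectors $\xi_k=(\lambda_k,c_k)$, and densities $\rho_k$ with
$$\sum_k\theta_k\xi_k=\xi,\qquad \sum_k\theta_k\rho_k<\rho+\delta,\qquad c_k<V_0(\lambda_k,\rho_k).$$
Move the $\xi_k$ slightly towards $\xi$ and increase the $\rho_k$ slightly, so that $0<\lambda_k<1$ and $\rho_k>0$. Then perturb $\xi_1$ and $\xi_2$, adjusting $\xi_3$ to keep the average. A generic perturbation makes the $\xi_k$ non-collinear, makes $\lambda,\lambda_1,\lambda_2,\lambda_3$ distinct, and makes
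$$\frac{\theta_1(\lambda_1-\lambda)}{\theta_2(\lambda_2-\lambda)}\quad\text{irrational}.\tag{6}$$

For $w=(x,t)$, put $\ell_k(w)=\langle\xi_k-\xi,w\rangle$. Let $\Delta$ be the triangle $\{w:\min_k\ell_k(w)\ge-1\}$. Define $\zeta=1+\min_k\ell_k$ on $\Delta$ and $\zeta=\max_k\ell_k-1$ on $-\Delta$. Both functions vanish on the boundaries of their triangles. Translates of $\Delta$ and $-\Delta$ tile the plane, so $\zeta$ extends to a continuous periodic function.

The gradient of $\zeta$ takes the three values $\xi_k-\xi$ and has mean zero. Hence the value $\xi_k-\xi$ occupies a fraction $\theta_k$ of the area. The period lattice is $\{w:\theta_1\ell_1(w),\theta_2\ell_2(w)\in\mathbb Z\}$. By (6) and Weyl's equidistribution theorem, the same fractions $\theta_k$ are approached uniformly along long horizontal segments.

Scale the tiling by a small factor $\tau$. On the tiles contained in $T$, add $\tau\zeta(w/\tau)$ to $h$, and use the density $\rho_k$ where the new gradient is $\xi_k$. On the remainder of $T$, leave $h$ unchanged and use the density $\rho^*$.

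By (4), we now have $\partial_th\le V_0(\partial_xh,\rho)$ on every piece. The remainder of $T$ meets each horizontal line in length $O(\tau)$. So if $\delta$ and then $\tau$ are small, the bound on $\int\rho\,dx$ grows arbitrarily little.

*Step 3: smoothing.* The function $h$ now has finitely many affine pieces, and none of their edges is horizontal. Mollify $h$ at a small scale $r$. At distance more than $r$ from the edges, the gradient is unchanged. Everywhere, the concavity of $\psi$ and (4) give
$$\partial_th\le\psi(\partial_xh)=V_0(\partial_xh,\rho^*).$$
Set $\rho=\rho^*$ within distance $r$ of the edges. This adds $O(r)$ to $\int\rho\,dx$, and the resulting pair is regular. ∎

### Proof of Theorem 2 (achievability)

Apply Lemmas 3 and 4 to a nearly optimal $(\sigma-2\epsilon)$-admissible pair. Then let $\epsilon\to0$ and use the continuity of $E$. ∎

## IV. Converse

We associate a staircase with the machine. Its horizontal coordinate measures the error still to come under $\mathcal H_0$. Its vertical coordinate measures the tail of the current state distribution under $\mathcal H_1$. A small error forces the staircase to sweep a large area, while each state can add at most $\kappa$ to that area. We first prove this global statement, and then localize it to obtain (2).

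### A. Loop-free machines

#### Proof of Theorem 3

Fix $a,b>0$, and let $O$ be the indicator of the decision $\mathcal H_0$. For each state $v$, define
$$y(v)=-\ln\mathbb E\left[e^{-aO}\mid\mathcal H_0,\ \text{start at }v\right]\in[0,a].$$
The absorbing states have values $0$ and $a$, and the initial state has value $\phi_{p'}(a)$. Put $\eta=1/(e^b-1)$. For a distribution $\mu$ on the states, let
$$\Psi(\mu)=-\int_0^a\ln\big(\eta+\mu\{v:y(v)>u\}\big)\,du.$$

Start with all the mass on the initial state. Visit the non-absorbing states in topological order. At each one, move a fraction $q$ of its mass along the edge labeled $1$, and the rest along the edge labeled $0$. At the end, mass $q'$ sits on the absorbing state of $\mathcal H_0$. The total increase of $\Psi$ is therefore
$$b\,\phi_{p'}(a)-a\ln(1-q'+q'e^b)=g_{p',q'}(a,b).$$
It remains to show that each visit increases $\Psi$ by at most $\kappa$.

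Let the visited state have mass $m$ and value $y$, and let its successors on inputs $0$ and $1$ have values $y^0$ and $y^1$. Let $U(u)$ be $\eta$ plus the mass of all other states with value above $u$. Let $\omega(u)=q\mathbf 1\{y^1>u\}+(1-q)\mathbf 1\{y^0>u\}$. The increase of $\Psi$ equals
$$\int_0^a\ln\frac{U(u)+m\mathbf 1\{u<y\}}{U(u)+m\,\omega(u)}\,du.$$

For $u<y$, the integrand is nonincreasing in $U(u)$, and $U(u)\ge U(y)$. For $u\ge y$, it is nondecreasing in $U(u)$, and $U(u)\le U(y)$. So replacing $U(u)$ by $U(y)$ can only increase the integral. With $b'=\ln(1+m/U(y))$, the increase is thus at most
$$b'y-\int_0^a\ln\big(1+(e^{b'}-1)\omega(u)\big)\,du.\tag{7}$$

Put $a'=|y^1-y^0|$. If $y^1\ge y^0$, then $y=y^0+\phi_p(a')$, and (7) equals $g_{p,q}(a',b')\le\kappa$. Otherwise (7) equals $g_{1-p,1-q}(a',b')\le(q-p)a'b'\le0$. ∎

#### Proof of Theorem 1 (converse) and of Corollary 2

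Take a loop-free machine with $N$ non-absorbing states, and let $\Lambda=-\ln P_e$. Since $A+B=2P_e$, Theorem 3 and the concavity of the logarithm give
$$N\kappa\ge g_{1-A,B}(\Lambda,\Lambda)\ge\Lambda\left(\Lambda-\ln\Big(1+\frac A{P_e}\Big)-\ln\Big(1+\frac B{P_e}\Big)\right)\ge\Lambda(\Lambda-\ln4).$$
Hence $\Lambda\le\sqrt{\kappa N}+\ln4$.

An $(n,S)$ machine unrolls into a loop-free machine with $N\le nS$, which completes Theorem 1. For the achievability in Corollary 2, unroll the machine of Theorem 1 with $S=\lfloor N^{1/4}\rfloor$ and $n=\lfloor N/S\rfloor$. ∎

### B. Machines with linear memory

We need the likelihood-ratio structure of optimal machines from [7], and include a proof for completeness.

**Lemma 5.** *There is an optimal $(n,S)$ machine whose reachable states at each time can be numbered so that every $f_t$ is nondecreasing in both arguments, and $d$ selects $\mathcal H_0$ on an upper interval of states.*

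*Proof.* Start with an optimal machine and proceed forward in time. Suppose the states at time $t-1$ are numbered by nondecreasing likelihood ratio of $\mathcal H_0$ to $\mathcal H_1$. Let $(A_j,B_j)$ be the errors when starting from state $j$ at time $t$, and number these states so that $A_j$ is nonincreasing.

Let $r$ be the likelihood ratio of the event $\{M_{t-1}=i,X_t=s\}$. Redefine $f_t(i,s)$ as the smallest minimizer of $rA_j+B_j$. This cannot increase $P_e$. The smallest minimizer is nondecreasing in $r$, so $f_t$ is nondecreasing in $i$ and $s$. Each reachable state at time $t$ collects an interval of values of $r$, so these states are again ordered by likelihood ratio. Finally, let $d$ be the likelihood-ratio test. ∎

Fix such a machine, and put $\eta=P_e$ and $\Lambda=-\ln\eta$. The all-ones input is misclassified under one of the hypotheses, so $\Lambda=O(n)$. Write $Q$ for probability under $\mathcal H_1$. Let $A_t(i)$ be the error probability under $\mathcal H_0$ when starting from state $i$ at time $t$. Define
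$$y_t(i)=-\ln(\eta+A_t(i)),\qquad z_t(i)=-\ln(\eta+Q(M_t>i)).$$
By Lemma 5, both are nondecreasing in $i$. Both lie in $[-\ln(1+\eta),\Lambda]$. Let
$$D_t=\big\{(y,z):z<-\ln\big(\eta+Q(y_t(M_t)>y)\big)\big\}.$$
The boundary of $D_t$ is a staircase, in which state $i$ contributes the vertical segment $\{y_t(i)\}\times[z_t(i-1),z_t(i)]$.

The change of coordinates $(x,h)=(\Lambda-y-z,\Lambda-y)$ preserves area. It turns $D_t$ into the region below the graph of a function $F_t(x)$. This function has slope $1$ on the horizontal segments of the staircase and slope $0$ on the vertical ones. Since $A,B\le2\eta$,
$$F_0(x)\le x^++\ln3,\qquad F_n(0)\ge\Lambda-\ln3.\tag{8}$$

Let $\ell=n^{2/3}$ and $k(x)=\ell^{-2}(\ell-|x|)^+$. This kernel has integral $1$ and Lipschitz constant $\ell^{-2}$. Put $\bar F_t=F_t*k$, so that $|\bar F_t-F_t|\le\ell$.

**Lemma 6.** *There are numbers $e_t\ge0$ with $\sum_{t<n}e_t=O(n^{2/3})$, and functions $\rho_t\ge0$ with $\int\rho_t\le S$, such that*
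$$\bar F_{t+1}(x_0)-\bar F_t(x_0)\le V(\lambda,\rho_t(x_0))+4Le_t$$
*for every $x_0$ and for both $\lambda=\bar F_t'(x_0)$ and $\lambda=\bar F_{t+1}'(x_0)$.*

*Proof.* We first describe one step geometrically. For $s\in\{0,1\}$, define
$$Y^s(z)=y_{t+1}(f_{t+1}(i,s))\quad\text{for }z_t(i-1)\le z<z_t(i),$$
$$Z^s(y)=-\ln\Big(\eta+Q\big(y_{t+1}(f_{t+1}(M_t,s))>y\big)\Big).$$
By monotonicity, $Y^s(z)\le y$ if and only if $z<Z^s(y)$. Also $Y^0\le Y^1$ and $Z^1\le Z^0$. Let
$$R=\{Y^0(z)\le y<Y^1(z)\}=\{Z^1(y)\le z<Z^0(y)\}.$$
The horizontal sections of $R$ have length $a(z)=Y^1(z)-Y^0(z)$, and its vertical sections have length $b(y)=Z^0(y)-Z^1(y)$.

Condition on the next sample. Under $\mathcal H_0$, this shows that the boundary of $D_t$ is
$$y=Y^0(z)+\phi_p(a(z)).$$
Under $\mathcal H_1$, it shows that the boundary of $D_{t+1}$ is
$$z=Z^1(y)+\phi_{1-q}(b(y)).$$
Both staircases therefore lie between the two boundary curves of $R$, and each meets the closure of every nonempty section of $R$. For any bounded continuous weight $w$,
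$$\int w\,(\mathbf 1_{D_{t+1}}-\mathbf 1_{D_t})=\int_{R\setminus D_t}w+\int_{R\cap D_{t+1}}w-\int_Rw.\tag{9}$$
Here $R\setminus D_t$ is the leftmost part, of length $\phi_p(a)$, of each horizontal section. Likewise $R\cap D_{t+1}$ is the lowest part, of length $\phi_{1-q}(b)$, of each vertical section.

*The error terms.* Put $e_t=|R|/\ell^2$. Taking $w=1$ in (9) gives
$$|R|\le2L(\Lambda+1)-\int(\mathbf 1_{D_{t+1}}-\mathbf 1_{D_t}).$$
The last term telescopes over $t$, to a quantity of absolute value at most $(\Lambda+1)^2$. The areas $|R|$ thus sum to $O(n^2)$, and $\sum_te_t=O(n^{2/3})$.

*The density.* Define a measure on $R$ by
$$d\pi=\frac{dy\,dz}{a(z)\,b(y)}.$$
Within the band $z_t(i-1)\le z<z_t(i)$, the set $R$ is a rectangle of width $a(z)$, and $b(y)$ is at least its height. Each state therefore contributes mass at most one, so $\pi(R)\le S$. Take $w=k(x-x_0)$, where $x=\Lambda-y-z$. Set $d\nu=w\,d\pi$ and $\rho_t(x_0)=\nu(R)$. Then $\int\rho_t=\pi(R)\le S$.

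*The growth.* With this weight, the left side of (9) equals $\bar F_{t+1}(x_0)-\bar F_t(x_0)$. On a horizontal section, $w$ differs from its average by at most $a/\ell^2$. Replacing $w$ by that average in the integral over $R\setminus D_t$ therefore costs at most $Le_t$. The same holds for the vertical sections and $R\cap D_{t+1}$. Hence
$$\bar F_{t+1}(x_0)-\bar F_t(x_0)\le\int_Rw\left(\frac{\phi_p(a)}a+\frac{\phi_{1-q}(b)}b-1\right)dy\,dz+2Le_t=\int g(a,b)\,d\nu+2Le_t.\tag{10}$$

*The slope.* The quantity $\int a\,d\nu$ is the integral over $y$ of the average of $w$ on the vertical section at $y$. Compare this average with the value of $w$ where either staircase meets the section. The integral of $w$ along the horizontal segments of that staircase is $\lambda$, and along its vertical segments it is $1-\lambda$. Arguing in the same way for $\int b\,d\nu$, we get
$$\int a\,d\nu\le\lambda+e_t,\qquad\int b\,d\nu\le1-\lambda+e_t.\tag{11}$$

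The function $g$ is concave in $a$ and vanishes at $a=0$. So (3) gives $g(\theta a,b)\ge g(a,b)-L(1-\theta)a$ for $\theta\in[0,1]$, and likewise in $b$. Multiply $a$ and $b$ by the largest constants in $[0,1]$ that make (11) hold without the terms $e_t$. This lowers $\int g\,d\nu$ by at most $2Le_t$, and $a+b$ remains positive.

Now push the measure $(a+b)\,d\nu$ forward by the map
$$(a,b)\mapsto\left(\frac a{a+b},\frac1{a+b}\right).$$
Add mass $\lambda-\int a\,d\nu$ at $(1,0)$ and mass $1-\lambda-\int b\,d\nu$ at $(0,0)$. The result is a probability measure with mean $(\lambda,\rho_t(x_0))$, and the integral of $V_0$ against it is at least $\int g\,d\nu$. Jensen's inequality gives $\int g\,d\nu\le V(\lambda,\rho_t(x_0))$. Together with (10), this proves the lemma. ∎

#### Proof of Theorem 2 (converse)

For $t=0,\ldots,n$, define
$$h\!\left(\frac tn,\frac xn\right)=\frac1n\left(\bar F_t(x)-4L\sum_{s<t}e_s-\ell-\ln3\right),$$
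and interpolate linearly in time. For times $\tau\in[t/n,(t+1)/n)$, let $\rho(\tau,x/n)=\rho_t(x)$.

At such a time, $\partial_xh$ is a convex combination of the two slopes in Lemma 6. That lemma and the concavity of $V$ give $\partial_th\le V(\partial_xh,\rho)$. We also have $\int\rho\,dx\le S/n$, and $h(0,x)\le x^+$ by (8). The pair is therefore $(S/n)$-admissible. Using (8) once more,
$$nE(S/n)\ge nh(1,0)\ge\Lambda-O(n^{2/3}).$$
Since $\Lambda=-\ln P_e^*(n,S)$, the proof is complete. ∎
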